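\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Pcal}{\mathcal{P}}

\title{AVOIDING STRICT SADDLE POINTS WITH MOMENTUM METHODS STARTED FROM REST}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Momentum methods are normally run with zero initial velocity, whereas the known theorems on their avoidance of strict saddle points use a random initial velocity or injected noise. We determine exactly when a random initial point is enough. For a class of methods with time-varying coefficients and arbitrary memory, strict saddle points are avoided from almost every initial point, for all $C^2$ functions with $L$-Lipschitz gradient, if and only if the iterates on the scalar quadratic $Lx^2/2$ stay positive when started at $1$. For the heavy-ball method the condition reads $\alpha L\le(1-\sqrt\beta)^2$, and for Nesterov's method with constant momentum it reads $\alpha L\le(1-\beta)^2/(1+\beta)^2$. It fails at every step size for Nesterov's schedule $k/(k+3)$ and for the schedule-free method. It also fails for every method of the class that beats gradient descent with step $1/L$ on some convex quadratic with curvature at most $L$. When it fails, a whole ball of initial points converges to the saddle point of a smooth coercive function with three nondegenerate critical points. We also show that Adam, with its default parameters and initialization, can converge to a strict saddle point from an open set.
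\end{abstract}

\noindent\textbf{Key words.} strict saddle point, heavy-ball method, Nesterov's method, Adam, damping, lipeomorphism

\smallskip
\noindent\textbf{AMS subject classifications.} 37N40, 39A21, 65K05, 90C26, 90C30

\section{Introduction}

We study the unconstrained problem
\begin{equation}\label{P}
\min_{x\in\R^n} f(x), \tag{P}
\end{equation}
where $f$ is twice continuously differentiable, possibly nonconvex, and satisfies $\nabla^2f(x)\preceq LI$ for some $L>0$ and all $x$. The algorithms of interest combine a gradient step with a push away from the earlier iterates,
\begin{equation}\label{M}
x_{k+1}=x_k-a_k\nabla f(x_k)+\sum_{j=0}^{k-1}c_{kj}(x_k-x_j),\qquad k\ge0. \tag{M}
\end{equation}
The coefficients are fixed in advance. We write $\kappa_k:=1+\sum_{j<k}c_{kj}$ and impose the following throughout.

\begin{assumption}\label{ass1}
$a_k>0$, $c_{kj}\ge0$, and $\Gamma:=\sup_k\kappa_k/a_k<\infty$.
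\end{assumption}

\noindent The sum in \eqref{M} is empty for $k=0$. Hence $x_0$ is the only free datum, and we say that the method is \emph{started from rest}.

The scheme \eqref{M} contains the standard momentum methods with their usual initialization. The heavy-ball method \cite{Polyak} is
\[
x_{k+1}=x_k-\alpha\nabla f(x_k)+\beta(x_k-x_{k-1}),\qquad x_{-1}=x_0 .
\]
Nesterov's method \cite{Nesterov} is
\[
w_{k+1}=x_k-\alpha\nabla f(x_k),\qquad x_{k+1}=w_{k+1}+\beta_k(w_{k+1}-w_k),\qquad w_0=x_0 .
\]
The schedule-free method \cite{Defazio}, with $\theta_k=1/(k+k_0)$, $k_0\ge1$ and $z_0=w_0$, is
\[
x_k=(1-\beta)z_k+\beta w_k,\qquad z_{k+1}=z_k-\alpha\nabla f(x_k),\qquad w_{k+1}=(1-\theta_k)w_k+\theta_kz_{k+1}.
\]
In the last two methods $w_k$ is a convex combination of $x_0,\dots,x_k$. Table~\ref{table1} lists the resulting coefficients.

For gradient descent, avoidance of strict saddle points is well understood. With a step size below $1/L$, the initial points attracted by such points form a null set \cite{Lee16,PP,Lee19}. The proof has a local part, which produces a thin invariant set near each saddle point, and a global part, which pulls this set back through the iteration. Mu\c{s}at and Boumal extended both parts to a modified line search and to non-autonomous iterations \cite{MB25,MB26}. For nonsmooth problems the global part can break down, because the iteration map collapses open sets. Davis and Drusvyatskiy \cite{DD} repaired this for proximal methods by damping. Bai, Hu, Wang and Yang \cite{Bai} showed that enough damping turns iteratively reweighted methods into lipeomorphisms, and so obtained avoidance without weak convexity.

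A momentum method acts on a state space of dimension at least $2n$, and the existing theorems describe null sets of that space. This is so for the heavy-ball results of O'Neill and Wright \cite{OW} and Sun et al.\ \cite{Sun}, and for the results of Dixit, G\"urb\"uzbalaban and Bajwa \cite{Dixit} on Nesterov's method with varying momentum. The states at rest form a null set themselves, so these theorems require a random initial velocity. Chae and Kim \cite{ChaeKim} recently met the same obstacle for the schedule-free method, and got around it by perturbing the iteration once. Other guarantees for accelerated and adaptive methods rely on noise along the run \cite{Jin,Barakat}. To our knowledge, it has remained open whether momentum methods, as they are actually initialized, avoid strict saddle points from almost every $x_0$.

\subsection{The main results}

We answer this question by carrying over the principle of \cite{Bai,DD} that sufficient damping yields a lipeomorphism. Here the damping is the friction already present in the method, and the map to be inverted is $x_0\mapsto x_k$. The amount of friction needed can be read off from one scalar test problem.

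\begin{definition}
Let $p_k(h)$ be the $k$th iterate of \eqref{M} for $f(x)=hx^2/2$ on $\R$ with $x_0=1$. The method is \emph{overdamped at $L$} if $p_k(L)>0$ for all $k$, and \emph{underdamped at $L$} otherwise.
\end{definition}

To show that overdamping is necessary, we need to know that the method is able to converge at all. The next assumption says that one impulse moves the iterates a bounded distance, and that flat convex quadratics are minimized. Every method in Table~\ref{table1} satisfies it.

\begin{assumption}\label{ass2}
\textup{(i)} For each $i\ge0$, the real sequence with $x_j=0$ for $j<i$ and $x_i=1$, continued by \eqref{M} with $f=0$, is bounded. \textup{(ii)} There are arbitrarily small $\mu>0$ with $p_k(\mu)\to0$.
\end{assumption}

Our results are the following.
\begin{enumerate}
\item[(i)] A method that is overdamped at $L$ avoids the strict saddle points of every problem \eqref{P} from almost every $x_0$ (Theorem~\ref{thm:escape}).

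\item[(ii)] If a method is underdamped at $L$ and satisfies Assumption~\ref{ass2}, then there is a smooth coercive function with $L$-Lipschitz gradient whose strict saddle point attracts any prescribed ball of initial points (Theorem~\ref{thm:capture}). The last column of Table~\ref{table1} is therefore the exact range of avoidance. In particular, the randomization in \cite{OW,Sun,Dixit} and the perturbation in \cite{ChaeKim} cannot simply be dropped.

\item[(iii)] In this class, acceleration and guaranteed avoidance exclude each other. A method with the guarantee is never faster than gradient descent with step $1/L$ on a convex quadratic with curvature at most $L$ (Corollary~\ref{cor:main}).

\item[(iv)] Adam \cite{Adam}, with zero initial moments, can converge to a strict saddle point from an open set of initial points (Theorem~\ref{thm:adam}). The result covers its default parameters.
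\end{enumerate}

The closest precedent for (i) that we know is the work of Kovachki and Stuart \cite{KS}. They show that, for fixed momentum and a small step size, the iterates are attracted to an invariant graph on which the method behaves like gradient descent. For gradient descent itself, the failure in (ii) is the known collapse of an open set in one step \cite{MB25}. The heavy-ball map is invertible on its state space, so its failure has a different cause: the states at rest are rotated until they lie inside a stable manifold.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|c|c|c}
\hline
Method & $a_k$ & $\sum_jc_{kj}(x_k-x_j)$ & Overdamped at $L$\\ \hline
Gradient descent & $\alpha$ & $0$ & iff $\alpha L<1$\\ \hline
Heavy ball & $\alpha$ & $\beta(x_k-x_{k-1})$ & iff $\alpha L\le(1-\sqrt\beta)^2$\\ \hline
Nesterov, $\beta_k\equiv\beta$ & $(1+\beta)\alpha$ & $\beta(x_k-w_k)$ & iff $\alpha L\le\big(\frac{1-\beta}{1+\beta}\big)^2$\\ \hline
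Nesterov, $\beta_k=\frac{k}{k+3}$ & $(1+\beta_k)\alpha$ & $\beta_k(x_k-w_k)$ & never\\ \hline
Schedule-free & $(1-\beta+\beta\theta_k)\alpha$ & $\frac{\beta\theta_k}{1-\beta}(x_k-w_k)$ & never\\ \hline
\end{tabular}
\caption{Instances of \eqref{M}, with $\alpha>0$ and $0<\beta<1$. The entries are verified in Lemma~\ref{lem:table}.}
\label{table1}
\end{table}

\subsection{Outline}
\S2 develops a comparison principle for the scalar form of \eqref{M}. \S3 proves avoidance for overdamped methods. \S4 constructs the counterexample for underdamped methods and states the resulting characterization. \S5 treats Adam. The appendix verifies Table~\ref{table1} and proves an auxiliary lemma.

\subsection{Notation}
The symbol $\|\cdot\|$ denotes the Euclidean norm and the induced matrix norm. A null set is a set of Lebesgue measure zero. The map $\Phi_k$ sends $x_0$ to the iterate $x_k$ of \eqref{M}. A lipeomorphism is a Lipschitz bijection with a Lipschitz inverse. For a real sequence $u=(u_j)_{j\ge0}$ and $h\in\R$, we put
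\[
R_k^hu:=(\kappa_k-a_kh)u_k-\sum_{j<k}c_{kj}u_j ,
\]
and we say that $u$ has \emph{curvature $h$ at time $k$} if $u_{k+1}=R_k^hu$. The sequence $G_h(\cdot,i)$ vanishes before time $i$, equals $1$ at time $i$, and has curvature $h$ at all times $k\ge i$. Thus $p_k(h)=G_h(k,0)$ and $p_k(0)=1$. Assumption~\ref{ass2}(i) says that $\sup_kG_0(k,i)<\infty$ for each $i$.

\section{Overdamping and strict saddle points}

\subsection{Strict saddle points}

\begin{definition}
A point $x^*$ is a \emph{strict saddle point} of $f$ if $\nabla f(x^*)=0$ and $\nabla^2f(x^*)$ has a negative eigenvalue. A method \emph{avoids} the strict saddle points of $f$ if the set of $x_0$ for which $x_k$ converges to one of them is null.
\end{definition}

The definition refers to the points $x_k$ at which gradients are evaluated. In Nesterov's method, $w_k$ converges to a critical point if and only if $x_k$ converges to it. In the schedule-free method, convergence of $x_k$ forces $w_k$ and $z_k$ to converge to the same limit.

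\subsection{Comparison principle}

The following lemma is a version, with memory, of the Sturm comparison theorem for difference equations \cite[Chapter~7]{Elaydi}.

\begin{lemma}[Comparison]\label{lem:comp}
Let $q$ be a positive sequence with curvature $h_k$ at each time $k\ge N$. Let $u$ be a real sequence with $u_N>0$ and $u_j/q_j\le u_N/q_N$ for $j\le N$. Suppose that $u_{k+1}\ge R_k^{h_k'}u$ with $h_k'\le h_k$ for $N\le k<K$. Then
\[
u_k>0\quad\text{and}\quad u_j/q_j\le u_k/q_k\qquad\text{whenever } N\le k\le K \text{ and } j\le k .
\]
\end{lemma}

\begin{proof}
Assume the claim at time $k<K$ and let $s=u_k/q_k>0$. Since $u_j\le sq_j$ and $c_{kj}\ge0$,
\[
u_{k+1}\ge s\Big[(\kappa_k-a_kh_k')q_k-\sum_{j<k}c_{kj}q_j\Big]\ge sq_{k+1}.
\]
This gives the claim at time $k+1$.
\end{proof}

We also use variation of constants. If $u_j=0$ for $j<N$ and $u_{k+1}=R_k^hu+r_k$ for $k\ge N$, then by linearity
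\begin{equation}\label{voc}
u_k=G_h(k,N)u_N+\sum_{i=N}^{k-1}G_h(k,i+1)r_i,\qquad k\ge N.
\end{equation}

\begin{lemma}\label{lem:green}
For $k\ge i$ the following hold.
\begin{enumerate}
\item[(i)] $G_0(k,i)\ge1$.
\item[(ii)] $G_0(k,i)\le\kappa_iG_0(k,i+1)$ if $k>i$.
\item[(iii)] If the method is overdamped at $L$, then $0<G_h(k,i)\le G_0(k,i)$ for $0\le h\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:comp} with $q\equiv1$, $u=G_0(\cdot,i)$ and $N=i$.

(ii) Replace the entry at time $i$ of $G_0(\cdot,i)$ by zero. The new sequence equals $\kappa_i$ at time $i+1$, and from then on it satisfies the recursion of \eqref{voc} with $h=0$ and $r_k=-c_{ki}\le0$. Now use \eqref{voc} and (i).

(iii) Positivity follows from Lemma~\ref{lem:comp} with $q=p(L)$. The sequence $G_h(\cdot,i)$ satisfies the recursion with curvature $0$ and forcing $r_k=-a_khG_h(k,i)\le0$, so \eqref{voc} gives the upper bound.
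\end{proof}

\subsection{Overdamping and acceleration}

On a quadratic, \eqref{M} multiplies the initial error along an eigenvector with eigenvalue $h$ by $p_k(h)$. For gradient descent with step $1/L$ the factor is $(1-h/L)^k$.

\begin{proposition}[No acceleration]\label{prop:slow}
If the method is overdamped at $L$, then $p_k(h)\ge(1-h/L)^k$ for all $k\ge1$ and $h\in[0,L]$.
\end{proposition}

\begin{proof}
By \eqref{voc} with curvature $L$,
\[
p_k(h)=p_k(L)+(L-h)\sum_{i<k}G_L(k,i+1)a_ip_i(h).
\]
Lemma~\ref{lem:green}(iii) and induction show that $p_k(h)$ is a polynomial of degree at most $k$ in $s=1-h/L$ with nonnegative coefficients. These coefficients sum to $p_k(0)=1$. Hence $p_k(h)\ge s^k$ for $s\in[0,1]$.
\end{proof}

The proof of avoidance in the next section has three steps.
\begin{enumerate}
\item[(1)] Overdamping makes every $\Phi_k$ injective with a Lipschitz inverse.
\item[(2)] Two runs that stay near a saddle point cannot differ by a purely unstable vector. This takes the place of the center stable manifold theorem, which gives no information on the states at rest.
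\item[(3)] The resulting null sets are pulled back by the maps $\Phi_k$.
\end{enumerate}

\section{Overdamped Momentum Algorithms}

In this section the method is overdamped at $L$, and $f$ is as in \eqref{P}. No lower bound on $\nabla^2f$ is needed. For two runs $(x_k)$ and $(x_k')$ of \eqref{M} we write $d_k=x_k-x_k'$.

\subsection{Inverting the iteration}

\begin{proposition}[Lipeomorphism]\label{prop:lip}
The sequence $\|d_k\|/p_k(L)$ is nondecreasing. In particular, $\Phi_k$ is injective and its inverse is Lipschitz on its range with constant $1/p_k(L)$. If $\nabla f$ is Lipschitz, then $\Phi_k$ is a lipeomorphism of $\R^n$.
\end{proposition}

\begin{proof}
We may assume $d_0\ne0$. We have $\langle\nabla f(x_k)-\nabla f(x_k'),d_k\rangle\le L\|d_k\|^2$. Taking the inner product with $d_k$ gives
\[
\big\|\kappa_kd_k-a_k\big(\nabla f(x_k)-\nabla f(x_k')\big)\big\|\ge(\kappa_k-a_kL)\|d_k\| .
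\]
By the triangle inequality, $u_k=\|d_k\|$ satisfies $u_{k+1}\ge R_k^Lu$. Lemma~\ref{lem:comp} with $q=p(L)$ and $N=0$ gives the monotonicity, and hence $\|d_k\|\ge p_k(L)\|d_0\|$.

If $\nabla f$ is Lipschitz, so is $\Phi_k$. Its range is closed by the last inequality and open by invariance of domain, so it is $\R^n$.
\end{proof}

\subsection{Avoidance of strict saddle points}

The monotonicity in Proposition~\ref{prop:lip} bounds the whole history $d_0,\dots,d_{N-1}$ in terms of $d_N$. The next theorem shows that such a history is too small to cancel an unstable displacement.

\begin{theorem}[Unstable Directions]\label{thm:unstable}
Let $x^*$ be a strict saddle point, and let $E_u$ be the sum of the eigenspaces of $H=\nabla^2f(x^*)$ with negative eigenvalues. There is a closed ball $B$ centered at $x^*$ with the following property. If $N\ge0$ and two runs lie in $B$ at all times $k\ge N$, then $d_N\notin E_u\setminus\{0\}$.
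\end{theorem}

\begin{proof}
Choose $\eta>0$ with $H\preceq-\eta I$ on $E_u$. On $E_c=E_u^\perp$ we have $0\preceq H\preceq LI$. Put
\[
\Lambda=2+2\Gamma/\eta,\qquad \delta=\eta/(2\Lambda),
\]
and choose $B$ so that $\|\nabla^2f-H\|\le\delta$ on $B$. Suppose that two runs lie in $B$ from time $N$ on and that $0\ne d_N\in E_u$. For $k\ge N$,
\begin{equation}\label{diff}
d_{k+1}=(\kappa_kI-a_kH)d_k-\sum_{j<k}c_{kj}d_j-a_ke_k,\qquad\|e_k\|\le\delta\|d_k\|.
\end{equation}
Superscripts $u$ and $c$ denote the components in $E_u$ and $E_c$, and $u_k:=\|d_k^u\|$.

\emph{Step 1: two scalar sequences.} For $j\le N$ put $q_j=\|d_N\|\,p_j(L)/p_N(L)$. By Proposition~\ref{prop:lip},
\begin{equation}\label{hist}
\|d_j\|\le q_j\quad(j\le N),\qquad u_N=q_N .
\end{equation}
Continue $q$ with curvature $-\eta/2$ at all times $k\ge N$. Let $q^0$ be the continuation of the same $N+1$ values with curvature $0$. Both sequences are positive, by comparison with $p(L)$.

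Apply \eqref{voc} with $h=0$ to $q-q^0$, and then to $q^0$ with its entries before time $N$ replaced by zero. For $k\ge N$ we get
\begin{align}
q_k&=q_k^0+\frac\eta2\sum_{i=N}^{k-1}G_0(k,i+1)a_iq_i,\label{id1}\\
0<q_k^0&=G_0(k,N)q_N-\sum_{i=N}^{k-1}G_0(k,i+1)\sum_{j<N}c_{ij}q_j.\label{id2}
\end{align}
Keeping only the term $i=N$ in \eqref{id1} and using Lemma~\ref{lem:green}(ii), we obtain
\begin{equation}\label{id3}
G_0(k,N)q_N\le\kappa_NG_0(k,N+1)q_N\le\frac{2\Gamma}{\eta}\,q_k,\qquad k>N.
\end{equation}

\emph{Step 2: an invariant cone.} We claim that for every $k\ge N$,
\begin{equation}\label{claim}
\|d_k\|\le\Lambda u_k\qquad\text{and}\qquad u_j/q_j\le u_k/q_k\quad(j\le k).
\end{equation}
For $k=N$ this is \eqref{hist}. Assume it at times $N,\dots,k$. Projecting \eqref{diff} on $E_u$ and using $\delta\Lambda=\eta/2$ gives
\[
u_{k+1}\ge(\kappa_k+a_k\eta)u_k-a_k\delta\Lambda u_k-\sum_{j<k}c_{kj}u_j=R_k^{-\eta/2}u .
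\]
By Lemma~\ref{lem:comp}, the second half of \eqref{claim} holds at time $k+1$. In particular, $s:=u_{k+1}/q_{k+1}\ge1$, and $\|e_i\|\le\delta\Lambda u_i\le\frac\eta2sq_i$ for $N\le i\le k$.

Next project \eqref{diff} on $E_c$, and apply \eqref{voc} along each eigenvector of $H$ in $E_c$. The terms with $j<N$ are treated as forcing. Since $d_N^c=0$,
\[
d_{k+1}^c=-\sum_{i=N}^{k}G_H(k+1,i+1)\Big[\sum_{j<N}c_{ij}d_j^c+a_ie_i^c\Big],
\]
where $G_H$ acts on an eigenvector with eigenvalue $h$ as multiplication by $G_h$. Lemma~\ref{lem:green}(iii) gives $\|G_H\|\le G_0$ on $E_c$. By \eqref{hist}--\eqref{id3},
\begin{align*}
\|d_{k+1}^c\|&\le\sum_{i=N}^kG_0(k+1,i+1)\sum_{j<N}c_{ij}q_j+s\,\frac\eta2\sum_{i=N}^kG_0(k+1,i+1)a_iq_i\\
&\le G_0(k+1,N)q_N+sq_{k+1}\le\Big(\frac{2\Gamma}\eta+1\Big)u_{k+1}.
\end{align*}
Hence $\|d_{k+1}\|\le\Lambda u_{k+1}$, which proves \eqref{claim}.

\emph{Step 3: growth.} We have $a_i\ge1/\Gamma$ and $G_0\ge1$. Thus \eqref{id1} gives $q_k\ge\frac{\eta}{2\Gamma}\sum_{i=N}^{k-1}q_i$, so $q_k\to\infty$. By \eqref{claim}, $\|d_k\|\ge u_k\ge q_k$. This is impossible, since both runs stay in $B$.
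\end{proof}

The covering argument in the next proof is that of \cite{PP,Lee19}.

\begin{theorem}[Global Escape]\label{thm:escape}
Let Assumption~\ref{ass1} hold, and let \eqref{M} be overdamped at $L$. Then \eqref{M} avoids the strict saddle points of every $f\in C^2(\R^n)$ with $\nabla^2f\preceq LI$.
\end{theorem}

\begin{proof}
For a ball $B$ from Theorem~\ref{thm:unstable} and $N\ge0$, let
\[
S_{B,N}=\{x_0:\Phi_k(x_0)\in B\text{ for all }k\ge N\}.
\]
This set is closed, so $\Phi_N(S_{B,N})$ is $\sigma$-compact. By Theorem~\ref{thm:unstable}, $\Phi_N(S_{B,N})$ meets each translate of $E_u\neq\{0\}$ in at most one point. It is therefore null by Fubini's theorem. By Proposition~\ref{prop:lip}, $S_{B,N}$ is a Lipschitz image of this null set, so it is null as well.

By Lindel\"of's lemma, the interiors of countably many of the balls $B$ cover all strict saddle points. A run that converges to such a point starts in $S_{B,N}$ for one of these balls and some $N$.
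\end{proof}

\section{Underdamped Momentum Algorithms}\label{sec:under}

In this section Assumptions~\ref{ass1} and~\ref{ass2} hold, and $p_N(L)\le0$ for some $N\ge1$. We put $\eta=L/2$ and work in the plane with coordinates $(t,y)$. The coordinate $t$ serves as a clock. It switches the curvature in the direction $y$ from a positive value to $-\eta$. We tune the positive value so that $y$ acquires exactly the velocity that brings it to rest at the saddle point.

\subsection{Convergence analysis}

We first set up the clock. Since $p_k(0)=1$ and $p_k$ is continuous, Assumption~\ref{ass2}(ii) provides $\mu\in(0,L/2)$ such that
\[
p_k(\mu)\to0\qquad\text{and}\qquad p_k(\mu)>1/2\quad(k\le N).
\]
Choose $\tau\in(0,1/2)$ different from all $p_k(\mu)$, and let $\Ical=\{k:p_k(\mu)>\tau\}$. This set is finite and contains $0,\dots,N$. The compact set $\{p_k(\mu):k\ge0\}\cup\{0\}$ does not contain $\tau$. Hence there is $\sigma\in(0,\tau)$ such that, whenever $|t_0-1|<\sigma$,
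\begin{equation}\label{clock}
t_0p_k(\mu)>\tau+\sigma\quad(k\in\Ical),\qquad t_0p_k(\mu)<\tau-\sigma\quad(k\notin\Ical).
\end{equation}

For $h\in[0,L]$, let $q(h)$ be the sequence with $q_0=1$ that has curvature $h$ at times in $\Ical$ and curvature $-\eta$ at all other times. The value of $h$ is found by shooting.

\begin{proposition}[Decaying solution]\label{prop:shoot}
There is $h^*\in(0,L]$ such that $q_k(h^*)\to0$.
\end{proposition}

\begin{proof}
Let $\Pcal$ be the set of $h\in[0,L]$ for which there is $K>\max\Ical$ with
\[
q_0,\dots,q_K>0\qquad\text{and}\qquad q_K>q_j\quad(j<K).
\]
Each $q_k(h)$ is a polynomial in $h$, so $\Pcal$ is relatively open. For $k\notin\Ical$,
\begin{equation}\label{incr}
q_{k+1}-q_k=a_k\eta q_k+\sum_{j<k}c_{kj}(q_k-q_j).
\end{equation}
Thus, for $h\in\Pcal$, the sequence increases from time $K$ on and is positive at all times. For $h=0$ the sequence is nondecreasing, and by \eqref{incr} it increases strictly at each time outside $\Ical$. Hence $0\in\Pcal$. On the other hand, $q_N(L)=p_N(L)\le0$, so $L\notin\Pcal$.

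Let $h^*=\min([0,L]\setminus\Pcal)>0$ and $q=q(h^*)$. By continuity, $q_k\ge0$ for all $k$. If some $q_k$ is zero, then $q_{k+1}=-\sum_{j<k}c_{kj}q_j\le0$, so $q_{k+1}=0$. The sequence then vanishes from time $k$ on, and we are done.

Otherwise all $q_k$ are positive. Since $h^*\notin\Pcal$, we have $q_K\le\max_{j<K}q_j$ for every $K>\max\Ical$, so $q$ is bounded. Formula \eqref{voc} with curvature $0$ gives, for $k>\max\Ical$,
\[
\eta\sum_{i<k,\ i\notin\Ical}G_0(k,i+1)a_iq_i=q_k-1+h^*\sum_{i\in\Ical}G_0(k,i+1)a_iq_i .
\]
The right side is bounded in $k$ by Assumption~\ref{ass2}(i). Since $G_0\ge1$ and $a_i\ge1/\Gamma$, it follows that $\sum_iq_i<\infty$.
\end{proof}

\subsection{Convergence to strict saddle points}

\begin{theorem}[Global Capture]\label{thm:capture}
Let Assumptions~\ref{ass1} and~\ref{ass2} hold, and let \eqref{M} be underdamped at $L$. For every $n\ge2$ and every ball $U\subset\R^n$, there is a coercive $f\in C^\infty(\R^n)$ with the following properties.
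\begin{enumerate}
\item[(i)] $\|\nabla^2f\|\le L$ everywhere.
\item[(ii)] $f$ has exactly three critical points, all nondegenerate. Two are global minimizers. The third, $x^*$, is a strict saddle point whose smallest Hessian eigenvalue is $-L/2$.
\item[(iii)] $x_k\to x^*$ for every $x_0\in U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let first $n=2$. Choose three $C^\infty$ functions on $\R$ as follows.
\begin{itemize}
\item $\phi$ is nondecreasing, $\phi(t)=-\eta$ for $t\le\tau-\sigma$, and $\phi(t)=h^*$ for $t\ge\tau+\sigma$.
\item $\psi$ is even and bounded, $\psi(y)=y^2/2$ on $[-1,1]$, and $|\psi''|\le1$. Moreover, $\psi'>0$ on $(0,\infty)$ and $-1/2\le\psi''\le0$ on $[2,\infty)$.
\item $\omega$ is even and vanishes on $[-2,2]$. Moreover, $0<\omega''\le L/4$ on $(2,\infty)$ and $\omega''=L/4$ on $[3,\infty)$.
\end{itemize}
For $\delta>0$ define the coercive function
\begin{equation}\label{fdef}
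f(t,y)=\frac\mu2t^2+\delta^2\phi(t)\psi(y/\delta)+\delta^2\omega(y/\delta).
\end{equation}

(i) The second derivatives are
\[
f_{tt}=\mu+\delta^2\phi''\psi,\qquad f_{ty}=\delta\phi'\psi',\qquad f_{yy}=\phi\psi''+\omega''.
\]
For $|y|\le2\delta$ we have $|f_{yy}|\le\max\{\phi(t),L/2\}$, and for $|y|>2\delta$ we have $|f_{yy}|\le3L/4$. Hence $L-|f_{yy}|\ge\min\{L-\phi(t),L/4\}$.

The function $L-\phi$ is nonnegative, so Taylor's formula gives $(\phi')^2\le2\|\phi''\|_\infty(L-\phi)$. Since $\phi'$ and $\psi'$ are bounded, we get $f_{ty}^2\le C\delta^2(L-|f_{yy}|)$ with $C$ independent of $\delta$. Fix $\delta$ so small that $|f_{tt}|\le3L/4$ and $C\delta^2\le L/4$. Then
\[
f_{ty}^2\le(L-|f_{tt}|)(L-|f_{yy}|),
\]
so both matrices $LI\pm\nabla^2f$ are positive semidefinite.

(ii) We have $f_t=\mu t+\delta^2\phi'\psi$. The second term is nonnegative and vanishes for $t\le\tau-\sigma$, so $f_t=0$ only at $t=0$. On this line $f_y=\delta(\omega'-\eta\psi')(y/\delta)$. The odd function $\omega'-\eta\psi'$ is negative on $(0,2]$, has positive derivative on $(2,\infty)$, and tends to $+\infty$. So it has exactly one positive zero.

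The critical points are therefore the origin, with Hessian $\operatorname{diag}(\mu,-\eta)$, and a symmetric pair with positive definite Hessians. The pair consists of global minimizers, by coercivity and symmetry.

(iii) If $|y|<\delta$ and $|t-\tau|>\sigma$, then $\nabla f(t,y)=(\mu t,\phi(t)y)$. Let $|t_0-1|<\sigma$ and $|y_0|\sup_kq_k(h^*)<\delta$. Using \eqref{clock}, induction on $k$ shows that the run from $(t_0,y_0)$ is
\[
x_k=\big(t_0\,p_k(\mu),\ y_0\,q_k(h^*)\big).
\]
It converges to the origin by Proposition~\ref{prop:shoot}. So an open rectangle is attracted by the saddle point.

For $n>2$, add $\frac\mu2\|\xi\|^2$ in the remaining variables $\xi$; these evolve as $p_k(\mu)\xi_0\to0$. Finally, replacing $f$ by $s^2f((\cdot-z)/s)$ preserves (i) and (ii) and maps each run $x_k$ to $z+sx_k$. For suitable $z$ and $s$, the attracted set contains $U$.
\end{proof}

Combining Theorems~\ref{thm:escape} and~\ref{thm:capture} with Proposition~\ref{prop:slow} gives the characterization.

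\begin{corollary}\label{cor:main}
Under Assumptions~\ref{ass1} and~\ref{ass2}, the following are equivalent for $n\ge2$ and $L>0$.
\begin{enumerate}
\item[(a)] The method \eqref{M} is overdamped at $L$.
\item[(b)] It avoids the strict saddle points of every $f\in C^2(\R^n)$ with $L$-Lipschitz gradient.
\item[(c)] It avoids the strict saddle points of every coercive $f\in C^\infty(\R^n)$ with $L$-Lipschitz gradient whose critical points are nondegenerate.
\end{enumerate}
All three fail if $|p_k(h)|<(1-h/L)^k$ for a single pair $k\ge1$, $h\in(0,L)$.
\end{corollary}

\begin{remark}
For $\beta=0.9$, the heavy-ball method has the guarantee only for $\alpha L\le0.00263\ldots$, although it is stable on convex quadratics for all $\alpha L<3.8$. When the guarantee fails, no choice of initial distribution restores it. Indeed, $U$ can be chosen to carry probability arbitrarily close to one.
\end{remark}

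\begin{remark}
The function \eqref{fdef} depends on the coefficients of the method, as is allowed when testing a guarantee over a function class. We do not decide the separate question of whether, for one fixed $f$, almost every step size is safe.
\end{remark}

\section{The Adam Algorithm}

Adam \cite{Adam} acts on each coordinate separately. If $y_k$ is a coordinate and $g_k$ is the corresponding partial derivative of $f$, the update is
\begin{equation}\label{adam}
\begin{gathered}
m_{k+1}=\beta m_k+(1-\beta)g_k,\qquad y_{k+1}=y_k-\ell_km_{k+1},\qquad m_0=0,\\
\ell_k=\frac{\alpha}{(1-\beta^{k+1})(\varepsilon+\nu_k)},\qquad
\nu_k^2=\frac{1-\beta_2}{1-\beta_2^{k+1}}\sum_{j=0}^k\beta_2^{k-j}g_j^2 .
\end{gathered}
\end{equation}
We assume that
\begin{equation}\label{adampar}
\alpha,\varepsilon>0,\qquad0<\beta<1,\qquad\beta^2<\beta_2<1,\qquad L>\frac\varepsilon\alpha\cdot\frac{1-\sqrt\beta}{1+\sqrt\beta}.
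\end{equation}
The default values $(\alpha,\beta,\beta_2,\varepsilon)=(10^{-3},0.9,0.999,10^{-8})$ satisfy \eqref{adampar} for all $L\ge3\cdot10^{-7}$.

Replacing $\nu_k$ by $0$ turns \eqref{adam} into the instance of \eqref{M} with
\begin{equation}\label{lin}
a_k=\frac{\alpha(1-\beta)}{\varepsilon(1-\beta^{k+1})},\qquad c_{k,k-1}=\frac{\beta(1-\beta^k)}{1-\beta^{k+1}},\qquad c_{kj}=0\quad(j<k-1).
\end{equation}
Fix $L'<L$ that also satisfies \eqref{adampar}. By Lemma~\ref{lem:table}, the method \eqref{lin} satisfies both assumptions and is underdamped at $L'$. We carry out the construction of \S\ref{sec:under} for \eqref{lin}, with $L'$ in place of $L$ and with $\alpha\mu/\varepsilon\le(1-\sqrt\beta)^2$. We keep its notation $\mu,\tau,\sigma,\Ical,\eta,h^*,\delta$ and the planar function $f$ of \eqref{fdef}.

If $g_k=h_ky_k$, then $z_k=(y_k,m_k)$ satisfies
\[
z_{k+1}=A(h_k,\ell_k)z_k,\qquad A(h,\ell)=\begin{bmatrix}1-(1-\beta)\ell h&-\beta\ell\\(1-\beta)h&\beta\end{bmatrix}.
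\]
The characteristic polynomial of $A(h,\ell)$ is $\lambda^2-(1+\beta-(1-\beta)\ell h)\lambda+\beta$.

\subsection{Convergence analysis}

\begin{lemma}[Clock]\label{lem:adamclock}
The sequence $p_k(\mu)$ is positive and strictly decreasing. Let $t_k$ follow \eqref{adam} with $g_k=\mu t_k$. Then $t_k\to0$ for all small $t_0>0$, and $\sup_k|t_k/t_0-p_k(\mu)|\to0$ as $t_0\downarrow0$.
\end{lemma}

\begin{proof}
The ratios $r_k=p_{k+1}(\mu)/p_k(\mu)$ satisfy $r_0=1-a_0\mu$ and $r_k=1-a_k\mu-c_{k,k-1}(1/r_{k-1}-1)$. Since $c_{k,k-1}\le\beta$ and $0<a_k\mu\le(1-\sqrt\beta)^2$, induction gives $r_k\in[\sqrt\beta,1)$.

The matrix $A(\mu,\alpha/\varepsilon)$ has spectral radius less than one. Hence there are a norm and constants $\lambda<1$, $K$ and $\bar\nu>0$ such that $A(\mu,\ell_k)$ has norm at most $\lambda$ whenever $k\ge K$ and $\nu_k\le\bar\nu$. The matrices $A(\mu,\ell_k)$ are uniformly bounded in any case, and $\nu_k\le\mu\max_{j\le k}|t_j|$. By induction, $|t_k|\le C\lambda^kt_0$ for all small $t_0$, with $C$ independent of $t_0$. For each fixed $k$, we have $\nu_k\to0$ and thus $t_k/t_0\to p_k(\mu)$ as $t_0\downarrow0$. The geometric bound makes this convergence uniform in $k$.
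\end{proof}

For the second coordinate, the square root in \eqref{adam} is not differentiable at the limit point. Following the treatment of the smoothing parameter in \cite{Bai}, we regard the small amplitude as an additional variable. In the rescaled variables the equations are smooth up to amplitude zero.

\begin{proposition}[Decaying solutions]\label{prop:adamshoot}
There are a constant $C$ and a $C^\infty$ function $\hat h$, defined near $0$, with $\hat h(0)=h^*$ and the following property. For small $s>0$, let $y_k$ follow \eqref{adam} from $y_0=s$ with $g_k=h_ky_k$, where
\[
h_0=\hat h(s),\qquad h_k=h^*\quad(k\in\Ical\setminus\{0\}),\qquad h_k=-\eta\quad(k\notin\Ical).
\]
Then $|y_k|\le C\beta^ks$ for all $k$.
\end{proposition}

\begin{proof}
Let $X$ be the Banach space of sequences $(z_k)_{k\ge1}$ in $\R^2$ with norm $\sup_k\beta^{-k}\|z_k\|$. Put $z_0=(1,0)$, and let $z_k^1$ denote the first entry of $z_k$. We regard $h_0$ as a variable and define
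\[
F(s,h_0,z)=\big(z_{k+1}-A(h_k,\ell_k)z_k\big)_{k\ge0}\in X,
\]
where $\ell_k$ is given by \eqref{adam} with
\[
\nu_k=s\Big(\frac{(1-\beta_2)\beta_2^k}{1-\beta_2^{k+1}}\Big)^{1/2}\sqrt{V_k},\qquad V_k=\sum_{j=0}^k\beta_2^{-j}(h_jz_j^1)^2 .
\]
For $s>0$, the equation $F=0$ says exactly that $sz_k$ is the state $(y_k,m_k)$ of \eqref{adam}.

Since $\beta^2<\beta_2$, the map $(h_0,z)\mapsto(V_k)$ is a continuous polynomial with values in $\ell^\infty$, and $V_k\ge h_0^2$. Square roots and reciprocals act smoothly on the positive sequences in $\ell^\infty$ that are bounded away from zero. Hence $F$ is $C^\infty$ near every point $(0,h^*,z)$.

Now let $s=0$ and $A_k=A(h_k,\ell_k)$. These matrices have determinant $\beta$ and converge to $A(-\eta,\alpha/\varepsilon)$. The characteristic polynomial of the limit is positive at $0$ and negative at $\beta$ and at $1$. Its eigenvalues therefore satisfy $0<\lambda_1<\beta<1<\lambda_2$.

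Let $z^*$ solve $z_{k+1}=A_kz_k$ with $h_0=h^*$. Its first entries are $q_k(h^*)\to0$, and its second entries are bounded because $m_{k+1}=(y_k-y_{k+1})/\ell_k$. Apply Lemma~\ref{lem:dich} with the weights $\beta$ and $1$. The two resulting lines of homogeneous solutions are nested, so they coincide. Hence $z^*\in X$, and $z^*$ spans the homogeneous solutions in $X$. In particular, $F(0,h^*,z^*)=0$.

With $b=(1-\beta)(-\ell_0,1)$, the derivative of $F$ with respect to $(h_0,z)$ at this point is
\[
(\dot h,\dot z)\mapsto\Big(\dot z_1-\dot h\,b,\ \big(\dot z_{k+1}-A_k\dot z_k\big)_{k\ge1}\Big).
\]
Prescribe a value in $X$ for the right side. By Lemma~\ref{lem:dich}, the equations with $k\ge1$ are solvable and determine $\dot z$ up to a multiple of $z^*$. The vectors $z_1^*=(1,0)+h^*b$ and $b$ are linearly independent, so the first equation determines this multiple and $\dot h$ uniquely. The derivative is thus an isomorphism from $\R\times X$ onto $X$. The implicit function theorem gives $\hat h(s)$ and a solution $z(s)$ that is bounded in $X$.
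\end{proof}

\subsection{Convergence to strict saddle points}

\begin{theorem}[Capture of Adam]\label{thm:adam}
Under \eqref{adampar}, there is a coercive $\tilde f\in C^\infty(\R^2)$ with $\|\nabla^2\tilde f\|\le L$ and exactly three critical points, all nondegenerate, such that Adam converges to a strict saddle point of $\tilde f$ from a nonempty open set of initial points.
\end{theorem}

\begin{proof}
Choose $p_1(\mu)<\tau_1<\tau_2<1$. By Lemma~\ref{lem:adamclock} and \eqref{clock}, there are $\rho>0$ and an open interval $J\ni\rho$ such that, for all $t_0\in J$, the clock of Lemma~\ref{lem:adamclock} tends to $0$ and satisfies
\[
\frac{t_0}\rho>\tau_2,\qquad\frac{t_k}\rho<\tau_1\ \ (k\ge1),\qquad\frac{t_k}\rho>\tau+\sigma\ \ (k\in\Ical),\qquad\frac{t_k}\rho<\tau-\sigma\ \ (k\notin\Ical).
\]
Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,\tau_1]$ and $\chi=1$ on $[\tau_2,\infty)$. Let $\pi$ be smooth, supported in $[-2,2]$, and equal to $1$ on $[-1,1]$. For small $r>0$ put
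\[
\zeta(y)=\int_0^y(\hat h(s)-h^*)s\,ds,\qquad
\tilde f(t,y)=\rho^2f(t/\rho,y/\rho)+\chi(t/\rho)\,\pi(y/r)\,\zeta(y).
\]

The function $\zeta$ vanishes at $0$ together with its first two derivatives. So the last term of $\tilde f$ tends to zero in the $C^2$ norm as $r\to0$. It is supported in $\{t\ge\rho\tau_1\}$, where the $t$-derivative of the first term is at least $\mu\rho\tau_1$. For small $r$ it therefore creates no critical point, and $\|\nabla^2\tilde f\|\le L$ because $L'<L$.

Let $t_0\in J$, and let $y_0>0$ be so small that Proposition~\ref{prop:adamshoot} applies, $y_0<r$, and $Cy_0<\rho\delta$. Let $t_k$ and $y_k$ be the sequences of Lemma~\ref{lem:adamclock} and Proposition~\ref{prop:adamshoot}. By construction, $\nabla\tilde f(t_k,y_k)=(\mu t_k,h_ky_k)$ for every $k\ge0$. Hence $(t_k,y_k)$ is the run of Adam on $\tilde f$. It converges to the origin, where the Hessian is $\operatorname{diag}(\mu,-\eta)$.
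\end{proof}

\begin{remark}
These runs have gradients that are small compared with $\varepsilon$. The theorem rules out a general avoidance guarantee for Adam under \eqref{adampar}. Unlike Theorem~\ref{thm:capture}, it does not produce arbitrarily large attracted balls.
\end{remark}

\appendix
\section{Proof supplementary}

\begin{lemma}\label{lem:table}
The methods of Table~\ref{table1} satisfy Assumptions~\ref{ass1} and~\ref{ass2}, and the entries of the table are correct. The method \eqref{lin} satisfies both assumptions and is underdamped at every $L$ as in \eqref{adampar}. In all cases $p_k(\mu)\to0$ for all small $\mu>0$.
\end{lemma}

\begin{proof}
The claims for gradient descent are immediate. For the other methods we use three facts about a recursion $u_{k+1}=A_ku_k-B_ku_{k-1}$ with $A_k\to A$ and $B_k\to B>0$. Write $r_k=u_{k+1}/u_k$, so that $r_k=A_k-B_k/r_{k-1}$.
\begin{enumerate}
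\item[(a)] If $A<2\sqrt B$, then $u$ is not positive at all times. Otherwise $r_k\le r_{k-1}-(2\sqrt{B_k}-A_k)$ for large $k$, and $r_k\to-\infty$.
\item[(b)] If the coefficients are constant, $A\ge2\sqrt B$, $B\le1$ and $u_{-1}=u_0>0$, then $u$ is positive. Indeed, $r_k\ge\sqrt B$ by induction.
\item[(c)] If $B<1$ and $|A|<1+B$, then $u_k\to0$. Indeed, the companion matrices converge to a matrix with spectral radius less than one.
\end{enumerate}

\emph{Heavy ball and \eqref{lin}.} Assumption~\ref{ass1} is clear. The increments of $G_0(\cdot,i)$ are multiplied by at most $\beta$ at each step, which gives Assumption~\ref{ass2}(i). At curvature $h$ the limits are $A=1+\beta-ah$ and $B=\beta$, where $a=\lim a_k$. Fact (c) gives Assumption~\ref{ass2}(ii). Also, $A\ge2\sqrt B$ is equivalent to $ah\le(1-\sqrt\beta)^2$. Facts (a) and (b) give the threshold for the heavy-ball method. For \eqref{lin} we have $a=\alpha(1-\beta)/\varepsilon$, so \eqref{adampar} says that $aL>(1-\sqrt\beta)^2$, and (a) applies.

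\emph{A common form.} Substitution shows that the Nesterov and schedule-free methods can be written as
\begin{equation}\label{two}
x_{k+1}=x_k-a_k\nabla f(x_k)+b_k(x_k-w_k),\qquad w_{k+1}=(1-s_k)w_k+s_kx_{k+1},\qquad w_0=x_0,
\end{equation}
with $a_k$ as in the table and, respectively,
\[
b_k=\beta_k,\quad s_k=\frac1{1+\beta_k}\qquad\text{and}\qquad b_k=\frac{\beta\theta_k}{1-\beta},\quad s_k=\frac{\theta_k}{1-\beta+\beta\theta_k}.
\]
Since $0<s_k\le1$, the point $w_k$ is a convex combination of $x_0,\dots,x_k$. Hence $c_{kj}\ge0$ and $\kappa_k\le1+b_k$, and Assumption~\ref{ass1} holds.

When $f=0$, the difference $x_k-w_k$ is multiplied at each step by $(1-s_k)(1+b_k)$. This factor equals $\beta_k$ and $1-\theta_k$, respectively. The increments $b_k(x_k-w_k)$ are therefore $O(\beta^k)$, $O(k^{-3})$ and $O(k^{-2})$ in the last three rows of the table. This gives Assumption~\ref{ass2}(i).

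\emph{Nesterov's method.} If $\alpha L\ge1$, then $p_1(L)=(1+\beta_0)(1-\alpha L)-\beta_0\le0$. At a curvature $h$ with $0<\alpha h<1$, we have $w_{k+1}=(1-\alpha h)p_k(h)$. With $w_{-1}=w_0$, the sequence $w$ satisfies a recursion as above with
\[
A=(1-\alpha h)(1+\beta_\infty),\qquad B=(1-\alpha h)\beta_\infty,\qquad\beta_\infty=\lim\beta_k .
\]
Fact (c) gives Assumption~\ref{ass2}(ii). The inequality $A\ge2\sqrt B$ is equivalent to $\alpha h\le(1-\beta_\infty)^2/(1+\beta_\infty)^2$. Facts (a) and (b) give both rows of the table.

\emph{Schedule-free method.} At curvature $h$, \eqref{two} reads $x_{k+1}=(1-a_kh+b_k)x_k-b_kw_k$. The coefficient of $x_k$ tends to $1-(1-\beta)\alpha h$. Also, $b_k$ and $s_k$ are of order $1/k$, and $b_k/s_k\to\beta<1$.

Let $0<\alpha h\le1$ and $W_k=|x_k|+2|w_k|$. For large $k$,
\[
W_{k+1}\le(1+2s_k)(1-a_kh+b_k)|x_k|+\big[(1+2s_k)b_k+2(1-s_k)\big]|w_k|\le(1-s_k/2)W_k .
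\]
Since $\sum s_k=\infty$, this gives Assumption~\ref{ass2}(ii).

Finally, let $h=L$ and suppose that all $x_k$ are positive. Then all $w_k$ are positive, and $x_k$ decays geometrically. On the other hand, $w_{k+1}\ge(1-s_k)w_k$ bounds $b_kw_k$ from below by a negative power of $k$. Hence $x_{k+1}<0$ for large $k$, which is a contradiction.
\end{proof}

The last lemma is a standard fact about exponential dichotomies, proved by the Lyapunov--Perron method.

\begin{lemma}\label{lem:dich}
Let $A_k$, $k\ge1$, be invertible real $2\times2$ matrices that converge to a matrix $A$ with eigenvalues $0<\lambda_1<\lambda_2$. For $\varrho\in(\lambda_1,\lambda_2)$, let $X_\varrho$ be the space of sequences with $\sup_k\varrho^{-k}\|z_k\|<\infty$. For every $r\in X_\varrho$, the equations $z_{k+1}=A_kz_k+r_k$, $k\ge1$, have a solution in $X_\varrho$. For $r=0$, the solutions in $X_\varrho$ form a one-dimensional space.
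\end{lemma}

\begin{proof}
Use coordinates in which $A$ is diagonal, and put $\tilde r_k=r_k+(A_k-A)z_k$. A sequence in $X_\varrho$ solves the equations for $k\ge K$ if and only if, for all $k\ge K$,
\[
z_k^1=\lambda_1^{k-K}z_K^1+\sum_{j=K}^{k-1}\lambda_1^{k-1-j}\tilde r_j^1,\qquad
z_k^2=-\sum_{j\ge k}\lambda_2^{k-1-j}\tilde r_j^2 .
\]
The two sums define bounded operators in the weighted norm, with bounds independent of $K$. For large $K$ and each prescribed value of $z_K^1$, the right sides therefore define a contraction. Its fixed point depends linearly on $(z_K^1,r)$. It extends uniquely to $k<K$, because the matrices $A_k$ are invertible.
\end{proof}

\end{document}
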